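\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\textnormal{Re}}
\renewcommand{\Im}{\textnormal{Im}}
\newcommand{\dd}{\,\textnormal{d}}

\begin{document}

\title[From zero density results to large value estimates]{A note on a direct route from zero density results to large value estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matom\"aki and Ter\"av\"ainen showed that upper bounds for the number of zeros of the Riemann zeta function limit how often a zeta sum can be large. We give a short proof of their theorem in its full strength. A single contour shift bounds the zeta sum by a sum over zeros, and the theorem follows by integrating this bound. The proof uses neither induction nor the functional equation.
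\end{abstract}

\maketitle

\section{Introduction}

This note concerns the passage from zeros of the Riemann zeta function to large values of Dirichlet polynomials. Classically one travels the other way, counting zeros by means of large value theorems. Matom\"aki and Ter\"av\"ainen~\cite{MT} discovered that the implication can be reversed, and our purpose is to give a simpler proof of their result.

We first fix the notation. Write $N(\sigma,T)$ for the number of non-trivial zeros $\rho=\beta+i\gamma$ of $\zeta$ with $\beta\geq\sigma$ and $|\gamma|\leq T$, multiplicities included, and write $|\mathcal{E}|$ for the Lebesgue measure of a set $\mathcal{E}\subset\mathbb{R}$. The following is~\cite[Theorem 1.2]{MT}, with the unspecified constant $C(\varepsilon)$ there replaced by $3$.

\begin{theorem}[Matom\"aki--Ter\"av\"ainen]\label{th:main}
Let $\varepsilon>0$, $\nu\in[0,1/2]$ and $T\geq 1$, and let $\mathcal{E}$ be the set of those $t\in[-T,T]$ for which there are $M\in[T^{\varepsilon},T^{1/2}/2]$ and $M'\in(M,2M]$ with
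\begin{equation}\label{eq:large}
\left|\sum_{M<m\leq M'}\frac{1}{m^{1+it}}\right|\geq M^{-\nu}.
\end{equation}
Then\footnote{The maximum may equally be restricted to $\alpha\geq 1/2$. Indeed, if $1-\nu-\varepsilon<1/2$, then $\alpha=1/2$ already makes the right-hand side $\gg T$, and the bound is trivial.}
\begin{equation}\label{eq:main}
|\mathcal{E}|\ll_{\varepsilon}T^{\varepsilon}\max_{1-\nu-\varepsilon\leq\alpha\leq 1}T^{\frac{\alpha-(1-\nu)}{2}}N(\alpha,3T)+T^{\frac{\nu}{2}+\varepsilon}.
\end{equation}
\end{theorem}

\begin{remark}\label{re:extensions}
The same proof shows that the right-hand side of~\eqref{eq:main} also bounds the cardinality of any subset of $\mathcal{E}$ whose points are at least $1$ apart. Moreover, both bounds remain true if the coefficients $\mu(m)$ are inserted in~\eqref{eq:large}. For these coefficients~\cite[Remark 1.3]{MT} has the larger second term $T^{2\nu+2\varepsilon}$. The two small changes required are given at the end of Section~\ref{se:contour}.
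\end{remark}

The only earlier proof of Theorem~\ref{th:main} that we know of is the one in~\cite{MT}. It applies Perron's formula on a vertical line to produce large values of $\zeta$. If these are only moderately large, they are counted by locating a zero near each of them. If they are very large, the approximate functional equation turns them back into large zeta sums on a line further to the right, and an induction on the line completes the argument.

We integrate instead along a curve that stays slightly to the right of the zeros and of the pole. On this curve $\zeta$ is never large, so there is nothing to iterate. Together with the induction, this removes the approximate functional equation, the convexity bound, the partial fraction expansion of $\zeta'/\zeta$ and the bound for the number of zeros in a unit box. All that we need to know about $\zeta$ is its Euler product and the trivial bound in Lemma~\ref{le:trivial}.

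The ingredients are classical. Letting the path of integration follow the zeros is the idea of the Hooley--Huxley contour, used for sums over short intervals by Ramachandra~\cite{Ramachandra}; see also Motohashi~\cite{Motohashi}. The use of the three circles theorem to show that $\zeta$ is small away from its zeros is due to Littlewood (see~\cite[Theorem 14.2]{Titchmarsh}). Local forms of his bound appear in~\cite{RS} and, by a method of Ivi\'c, in~\cite[Lemma 2.3]{MT}. Averaging the Perron kernel over $t$ is also a step in~\cite[Section 5]{MT}. Our contribution is to observe that these ideas give Theorem~\ref{th:main} directly, with a contour that can be defined by one distance function. A different link between large sums and zeros, for sums within a small power of a logarithm of the trivial bound, was found by Granville and Soundararajan~\cite{GS} for characters and adapted to zeta sums by Dong, Wang, Wang and Zhang~\cite{DWWZ}.

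We mention that the zero-free half-plane $\Re(s)>7/8$ has recently been announced~\cite{OpenAI}, and that Pintz~\cite{Pintz} refers to an announced proof of the Riemann hypothesis. We have not examined these claims and make no use of them. Assuming the Riemann hypothesis would straighten our contour, but the argument would still pass through Littlewood's bound and Perron's formula.

\section{Outline of the proof of Theorem~\ref{th:main}}\label{se:outline}

The proof rests on two lemmas. We state them here, deduce the theorem, and prove them in Sections~\ref{se:disc} and~\ref{se:contour}. Implied constants are absolute unless a subscript indicates otherwise.

The first lemma is a local version of Littlewood's bound.

\begin{lemma}[$\zeta$ is small inside a zero-free disc]\label{le:disc}
Let $\delta\in(0,1/4)$ and let $T$ be sufficiently large in terms of $\delta$. Let $u\in[-2T,2T]$ and $r\in[1,2]$, and suppose that $\zeta$ has no zero and no pole in the disc $|s-(2+iu)|<r$. Then
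\[
T^{-\delta}\leq|\zeta(s)|\leq T^{\delta}\qquad\text{whenever}\quad|s-(2+iu)|\leq r-2\delta.
\]
\end{lemma}

The pole plays the same role here as a zero, and we shall treat it as one throughout. For $\sigma\in[0,1]$, consider the finite set
\[
\mathcal{Z}=\mathcal{Z}(\sigma,T)\coloneqq\{1\}\cup\{\rho\colon\zeta(\rho)=0,\ \Re(\rho)\geq\sigma,\ |\Im(\rho)|\leq 3T\}.
\]
We write all its elements, including $1$, as $\rho=\beta+i\gamma$, so that $\sigma\leq\beta\leq 1$. Applying Lemma~\ref{le:disc} at each height to the largest available disc leads to the following pointwise bound.

\begin{lemma}[Zeta sums are bounded by sums over zeros]\label{le:pointwise}
Let $\delta\in(0,1/4)$ and let $T$ be sufficiently large in terms of $\delta$. For all $\sigma\in[0,1]$, $t\in[-T,T]$, $M\in[1,T^{1/2}/2]$ and $M'\in(M,2M]$, we have
\begin{equation}\label{eq:pointwise}
\left|\sum_{M<m\leq M'}\frac{1}{m^{1+it}}\right|\leq T^{3\delta}\left(M^{\sigma-1}+\sum_{\rho\in\mathcal{Z}}\frac{M^{\beta-1}}{1+|t-\gamma|}\right).
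\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main} assuming Lemma~\ref{le:pointwise}]
We may suppose that $\varepsilon\leq 1/2$, since otherwise $\mathcal{E}$ is empty, and that $T$ is large in terms of $\varepsilon$, since $|\mathcal{E}|\leq 2T$. Take $\sigma=1-\nu-\varepsilon\in[0,1]$ and $\delta=\varepsilon^2/4$.

Let $t\in\mathcal{E}$. Combining~\eqref{eq:large} with~\eqref{eq:pointwise} and multiplying by $M^{1-\sigma}$, we get
\[
T^{4\delta}\leq M^{\varepsilon}\leq T^{3\delta}\left(1+\sum_{\rho\in\mathcal{Z}}\frac{M^{\beta-\sigma}}{1+|t-\gamma|}\right).
\]
As $T^{\delta}\geq 2$, $M\leq T^{1/2}$ and $\beta\geq\sigma$, it follows that
\begin{equation}\label{eq:majorant}
1\leq\sum_{\rho\in\mathcal{Z}}\frac{T^{(\beta-\sigma)/2}}{1+|t-\gamma|}.
\end{equation}
This no longer involves $M$ or $M'$, and integrating it over $t\in\mathcal{E}\subset[-T,T]$ gives
\[
|\mathcal{E}|\ll\log T\sum_{\rho\in\mathcal{Z}}T^{(\beta-\sigma)/2}=T^{\varepsilon/2}\log T\sum_{\rho\in\mathcal{Z}}T^{\frac{\beta-(1-\nu)}{2}}.
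\]
In the last sum, the term $\rho=1$ equals $T^{\nu/2}$. The other elements of $\mathcal{Z}$ are covered by $O(\log T)$ strips $\alpha\leq\beta<\alpha+1/\log T$ with $\alpha\in[\sigma,1]$, and those in one strip contribute $\ll T^{(\alpha-(1-\nu))/2}N(\alpha,3T)$. Since $(\log T)^2\ll_{\varepsilon}T^{\varepsilon/2}$, we arrive at~\eqref{eq:main}.
\end{proof}

\section{Auxiliary results}

Three textbook facts will be used. We begin with the trivial bound for $\zeta$.

\begin{lemma}\label{le:trivial}
If $\delta>0$, $\Re(s)\geq\delta$ and $|s-1|\geq\delta$, then $|\zeta(s)|\leq 2|s|/\delta$.
\end{lemma}

\begin{proof}
Take absolute values in $\zeta(s)=\frac{s}{s-1}-s\int_1^{\infty}\{y\}y^{-s-1}\dd y$ (see~\cite[Section 2.1]{Titchmarsh}).
\end{proof}

Next comes Hadamard's three circles theorem.

\begin{lemma}\label{le:circles}
Let $0<r_1<r_2<r_3$, let $g$ be holomorphic in a neighbourhood of the disc $|s-s_0|\leq r_3$, and put $G_j=\max_{|s-s_0|\leq r_j}|g(s)|$. Then
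\[
G_2\leq G_1^{\theta}G_3^{1-\theta},\qquad\text{where}\quad\theta=\frac{\log(r_3/r_2)}{\log(r_3/r_1)}.
\]
\end{lemma}

\begin{proof}
See~\cite[Section 5.3]{TitchmarshFunctions}.
\end{proof}

Finally, we need the truncated Perron formula.

\begin{lemma}\label{le:perron}
Let $A(w)=\sum_{m\geq 1}a_m m^{-w}$ with $|a_m|\leq 1/m$. For $1\leq y\leq T^{1/2}$, we have
\[
\sum_{m\leq y}a_m=\frac{1}{2\pi i}\int_{1-iT}^{1+iT}A(w)\frac{y^w}{w}\dd w+O\left(\frac{1}{y}\right).
\]
\end{lemma}

\begin{proof}
By~\cite[Theorem 5.2 and Corollary 5.3]{MV}, the error is
\[
\ll\sum_{y/2<m<2y}|a_m|\min\left(1,\frac{y}{T|y-m|}\right)+\frac{y}{T}\sum_{m\geq 1}\frac{|a_m|}{m},
\]
where the minimum is read as $1$ if $m=y$. In the first sum, the terms with $|y-m|<1$ give $O(1/y)$, and each of the $O(y)$ others is $O(1/T)$. The total is $\ll 1/y+y/T\ll 1/y$.
\end{proof}

\section{From zero-free discs to small zeta values --- proof of Lemma~\ref{le:disc}}\label{se:disc}

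We follow Littlewood, except that we work with a small power of $\zeta$ in place of its logarithm. This saves the usual appeal to the Borel--Carath\'eodory theorem.

\begin{proof}[Proof of Lemma~\ref{le:disc}]
Write $s_0=2+iu$. By assumption, the branch of $\log\zeta(s)$ given by the Euler product extends holomorphically to the disc $|s-s_0|<r$. In this disc define
\[
g(s)\coloneqq\exp\left(\frac{\log\zeta(s)}{\log T}\right)-1,\qquad\text{so that}\quad|1+g(s)|=|\zeta(s)|^{1/\log T}.
\]
If $|s-s_0|\leq 1/2$, then $|\log\zeta(s)|\leq\log\zeta(3/2)$, and so $g(s)\ll 1/\log T$. If $|s-s_0|\leq r-\delta$, then $\Re(s)\geq\delta$ because $r\leq 2$, and $|s-1|\geq\delta$ because $|1-s_0|\geq r$. In this case Lemma~\ref{le:trivial} gives $|\zeta(s)|\leq T^2$ for large $T$, and so $|g(s)|\leq e^2+1$.

We now use Lemma~\ref{le:circles} with the radii $1/2<r-2\delta<r-\delta$, for which $\theta\geq(\delta/2)/\log 4\geq\delta/3$. It shows that
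\[
g(s)\ll(\log T)^{-\delta/3}\qquad\text{for}\quad|s-s_0|\leq r-2\delta.
\]
For these $s$ we therefore have $e^{-\delta}\leq|1+g(s)|\leq e^{\delta}$ when $T$ is large in terms of $\delta$. Raising this to the power $\log T$ gives the lemma.
\end{proof}

\section{From small zeta values to a sum over zeros --- proof of Lemma~\ref{le:pointwise}}\label{se:contour}

It remains to choose the contour and to estimate the Perron integral along it.

\begin{proof}[Proof of Lemma~\ref{le:pointwise}]
Apply Lemma~\ref{le:perron} with $a_m=m^{-1-it}$ at $y=M'$ and at $y=M$. Subtracting, and substituting $s=w+1+it$, we obtain
\begin{equation}\label{eq:perron}
\sum_{M<m\leq M'}\frac{1}{m^{1+it}}=\frac{1}{2\pi i}\int_{2+i(t-T)}^{2+i(t+T)}\zeta(s)K(s)\dd s+O\left(\frac{1}{M}\right),
\end{equation}
where $K$ is the entire function
\[
K(s)\coloneqq\int_M^{M'}y^{s-2-it}\dd y=\frac{(M')^{s-1-it}-M^{s-1-it}}{s-1-it}.
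\]
Using the first expression when $|u-t|\leq 1$ and the second otherwise, we see that
\begin{equation}\label{eq:kernel}
K(x+iu)\ll\frac{M^{x-1}}{1+|u-t|}\qquad\text{for}\quad x\in[0,2],\ u\in\mathbb{R}.
\end{equation}

The contour will be determined by the distance function
\[
r(u)\coloneqq\min\left(2-\sigma,\ \min_{\rho\in\mathcal{Z}}|2+iu-\rho|\right).
\]
This function is piecewise smooth, takes values in $[1,2]$ and satisfies $|r(u)-r(v)|\leq|u-v|$. If $|u-t|\leq T$, then $|u|\leq 2T$, so the disc $|s-(2+iu)|<r(u)$ lies in the region $\Re(s)>\sigma$, $|\Im(s)|\leq 3T$. As the disc avoids $\mathcal{Z}$, it contains no zero and no pole of $\zeta$. Hence, by Lemma~\ref{le:disc}, the function $\zeta$ is holomorphic and satisfies $|\zeta(s)|\leq T^{\delta}$ at every point of
\[
\mathcal{D}\coloneqq\{x+iu\colon|u-t|\leq T,\ 2-r(u)+2\delta\leq x\leq 2\}.
\]

The path in~\eqref{eq:perron} is the right side of $\mathcal{D}$, and by Cauchy's theorem we may replace it by the other three sides. By~\eqref{eq:kernel}, the two horizontal sides contribute $\ll T^{\delta}M/T\leq T^{\delta}/M$. On the left side we have $s=2-r(u)+2\delta+iu$ and $|\textnormal{d}s|\leq\sqrt{2}\dd u$. Using~\eqref{eq:kernel} again, together with $M^{2\delta}\leq T^{\delta}$, we conclude that
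\begin{equation}\label{eq:shifted}
\sum_{M<m\leq M'}\frac{1}{m^{1+it}}\ll T^{2\delta}\int_{t-T}^{t+T}\frac{M^{1-r(u)}}{1+|u-t|}\dd u+\frac{T^{\delta}}{M}.
\end{equation}

For each $u$, either $r(u)=2-\sigma$, or $r(u)=|2+iu-\rho|$ for some $\rho\in\mathcal{Z}$. In the latter case $r(u)\geq 2-\beta$ and $|u-\gamma|\leq r(u)\leq 2$. Thus in both cases
\[
M^{1-r(u)}\leq M^{\sigma-1}+\sum_{\rho\in\mathcal{Z}}M^{\beta-1}\mathbf{1}_{|u-\gamma|\leq 2}.
\]
Inserting this into~\eqref{eq:shifted} and noting that $1/M\leq M^{\sigma-1}$, we get
\[
\sum_{M<m\leq M'}\frac{1}{m^{1+it}}\ll T^{2\delta}\left(M^{\sigma-1}\log T+\sum_{\rho\in\mathcal{Z}}\frac{M^{\beta-1}}{1+|t-\gamma|}\right).
\]
For large $T$, a further factor $T^{\delta}$ absorbs both $\log T$ and the implied constant, which proves~\eqref{eq:pointwise}.
\end{proof}

This completes the proof of Theorem~\ref{th:main}. For the first claim of Remark~\ref{re:extensions}, sum~\eqref{eq:majorant} over the given points $t$ instead of integrating; their spacing ensures that $\sum_t(1+|t-\gamma|)^{-1}\ll\log T$. For the second, take $a_m=\mu(m)m^{-1-it}$ in the proof above. This replaces $\zeta$ by $1/\zeta$, which is also holomorphic and bounded by $T^{\delta}$ on $\mathcal{D}$, by the lower bound in Lemma~\ref{le:disc}.

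\end{document}
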